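\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hfill$\square$\medskip}

\begin{document}

\title{Hindman's theorem has no analytic density version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{density version} of a partition theorem is an ideal such that
every set outside the ideal contains the configuration which the
theorem provides. Van der Waerden's theorem has Borel density versions.

We show that Hindman's theorem has no analytic one. More generally, the
Hindman, Ramsey and difference ideals are not Kat\v{e}tov below any
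analytic ideal. The pattern of all sums with a number of summands in a
given set $S$ has an analytic density version exactly when $|S|=1$.
In an infinite countable amenable group, Hindman's theorem has one
exactly when the group has a nontrivial minimally almost periodic
subgroup.
\end{abstract}

\section{Introduction}

An \emph{ideal} on a countably infinite set $X$ is a family
$\I\su\mathcal P(X)$ which is closed under subsets and finite unions,
contains the finite sets and omits $X$. The sets outside $\I$ are called
\emph{positive}. An ideal is Borel or analytic if it is so as a subset
of $2^X$. We call $\I$ a \emph{density version} for a class of
configurations if every positive set contains a configuration from the
class. Thus Szemer\'edi's theorem says that the sets of density zero
form a density version for arithmetic progressions of any given length.
The null sets of any monotone subadditive Borel set function, which
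vanishes on finite sets but not on $X$, form a Borel ideal.

Let $\I_{AP}$ consist of the subsets of $\om$ in which arithmetic
progressions have bounded length. Let $\I_{IP}$ consist of the sets
which are not \emph{IP}, that is, do not contain all finite sums of
distinct elements of some infinite set. These are ideals by the theorems
of van der Waerden and Hindman \cite{H}. Kojman and Shelah \cite{KS}
separated the topological forms of the two theorems, and the
combinatorial fact behind their space is this: every $f:\om\to\om$ maps
some $\I_{AP}$-positive set into $\I_{IP}$. In current terms, $\I_{IP}$
is not Kat\v{e}tov below $\I_{AP}$.

Filip\'ow, Kowitz and Kwela \cite{FKK1,FKK2} showed that the Kat\v{e}tov
order governs comparisons of this kind. They studied it for $\I_{IP}$
and for the two ideals defined in the same way from infinite cliques and
infinite difference sets. All three ideals are coanalytic and lie
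Kat\v{e}tov above $\mathrm{Fin}\times\mathrm{Fin}$, so none of them is
below an $F_{\sigma\delta}$ ideal (see \cite{LR,BGHR}). For $\I_{IP}$
this is the familiar obstruction coming from divisibility. It says
nothing about ideals above $\mathrm{Fin}\times\mathrm{Fin}$, such as
those which ask for positive density on infinitely many of the sets
$2^k(2\om+1)$, and the iterates of these. Nor does the complexity of
$\I_{IP}$ itself decide whether a larger ideal can be Borel. Indeed,
some infinite patterns do have Borel density versions. Kra, Moreira,
Richter and Robertson \cite{KMRR} found a shift of
$\{b+b':b\ne b'\in B\}$, with $B$ infinite, in every set of positive
density. Bergelson and Furstenberg \cite{BF} proved that in minimally
almost periodic amenable groups every set of positive density is IP.

We prove that the fact used by Kojman and Shelah holds with \emph{every}
analytic ideal in place of $\I_{AP}$ (Theorem~\ref{hindman}). So no
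Borel notion of density on $\om$, however elaborate, guarantees IP sets.
We then locate the boundary of this phenomenon among linear patterns
(Theorem~\ref{patterns}) and among amenable groups
(Theorem~\ref{groups}), where the groups of \cite{BF} turn out to be the
only source of definable density versions. All of this is in ZFC. The
last section uses CH to construct a Hindman ultrafilter which is not an
$\I$-ultrafilter for any analytic $\I$.

Two cases remain open here: families of several linear forms with the
same nonzero coefficient sum, and nonamenable groups with a nontrivial
minimally almost periodic subgroup. We also do not decide whether the
almost disjoint family of \cite{KS} exists in ZFC.

\subsection{Notation and combinatorial preliminaries}

We use three classical facts. Analytic sets have the Baire property. If
$P\su Y\times Z$ is analytic, with $Y$ and $Z$ Polish, then
$\{y:P_y\text{ is comeager}\}$ is analytic \cite[29.22]{K}. The set of
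well-orders of $\om$ is not analytic \cite[27.12]{K}. For an ultrafilter
$p$, we write $\forall^p x$ for ``for all $x$ in some member of $p$''.

A \emph{staircase} in a product $M\times N$ is a set
$\{(m_i,n_j):i\le j<\om\}$ in which the $m_i$ are distinct and the $n_j$
are distinct. A subset of $M\times N$ is \emph{thin} if it contains no
staircase.

A \emph{form} is a sequence $a=(a_1,\dots,a_k)$ of nonzero integers with
$k\ge1$ and $a_k>0$. Its \emph{sum} is $s(a)=a_1+\dots+a_k$. For an
infinite $B\su\om$ put
\[
a(B)=\{a_1b_1+\dots+a_kb_k:\ b_1<\dots<b_k\text{ in }B\}.
\]
The form $(-1,1)$ gives the set $\Delta(B)$ of positive differences.
Every IP set contains some $\Delta(B)$: take for $B$ the partial sums of
a generating sequence.

For a prime $r$ let $\nu_r$ be the valuation on the $r$-adic integers
$\Z_r$. Define $h_r:\om\to\om\times\om$ by $h_r(0)=(0,0)$ and
\[
h_r(x)=(\nu_r(x),\lfloor\log_2x\rfloor)\qquad(x>0).
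\]
This is the pair of ``min'' and ``max'' functions that is customary in
work on Hindman's theorem; compare \cite{Bl}.

\begin{lemma}\label{forms}
Let $a$ be a form of length $k\ge2$, let $r$ be a prime, and let
$B\su\om$ be infinite with $a(B)\su\om$. Suppose that the increasing
enumeration of $B$ converges in $\Z_r$ to $c$, and that $s(a)c=0$. Then
$h_r[a(B)]$ is not thin.
\end{lemma}

\begin{proof}
Write $\nu=\nu_r$ and $R=\sum_i|a_i|$. Choose $b_n\in B\sm\{0,c\}$ with
\[
b_{n+1}>2Rb_n\quad\text{and}\quad
\nu(b_{n+1}-c)>\nu(b_n-c)+\nu(a_1).
\]
Let $n_1<\dots<n_k$ and $x=\sum_ia_ib_{n_i}$. Since $s(a)c=0$, we have
$x=\sum_ia_i(b_{n_i}-c)$. The first term has smaller valuation than all
the others, so $\nu(x)=u_{n_1}$, where $u_n=\nu(a_1)+\nu(b_n-c)$.

Also $|x-a_kb_{n_k}|<a_kb_{n_k}/2$. Hence
$\lfloor\log_2x\rfloor-\lfloor\log_2(a_kb_{n_k})\rfloor\in\{-1,0,1\}$.
By Ramsey's theorem we may pass to a subsequence on which this
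difference has a constant value $\delta$. Put
$v_n=\lfloor\log_2(a_kb_n)\rfloor+\delta$. Both $(u_n)$ and $(v_n)$ are
strictly increasing, and $h_r(x)=(u_{n_1},v_{n_k})$. Thus
$(u_i,v_{j+k-1})\in h_r[a(B)]$ whenever $i\le j$.
\end{proof}

\section{The positive set}

For $A,B\su\om$ let $T(A,B)=\{(m,n)\in A\times B:m<n\}$. The next lemma
is the main step. It attaches ordinal tags to the rows of a generic thin
set and then lets the tags come from an ill-founded order, in the spirit
of Steel's forcing with tagged trees \cite{St}.

\begin{lemma}\label{rect}
Let $\J$ be an analytic family of subsets of $\om\times\om$ which is
closed under subsets and contains every thin set. Then $T(A,B)\in\J$ for
comeager many pairs $(A,B)\in2^\om\times2^\om$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Polish space of pairs $(\varphi,F)$, where
$\varphi\in\om^\om$ and $F=\langle F_n:n<\om\rangle$ with
$F_n\su\{0,\dots,n-1\}$. Given a linear order $<_L$ of $\om$ and
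$(\varphi,F)\in\Omega$, call a set $E\su\om$ \emph{descending} if
$\varphi(m')<_L\varphi(m)$ for all $m<m'$ in $E$. Put
\[
G(L,\varphi,F)=\bigcup\{F_n\times\{n\}:F_n\text{ is descending}\}.
\]
This set depends continuously on $(L,\varphi,F)$.

Suppose that $G(L,\varphi,F)$ contains a staircase
$\{(m_i,n_j):i\le j\}$. For each $j$ the set $\{m_0,\dots,m_j\}$ lies in
the descending set $F_{n_j}$. So the infinite set $\{m_i:i<\om\}$ is
descending, and $<_L$ is not a well-order. It follows that
\[
\{L:\ G(L,\varphi,F)\in\J\text{ for comeager many }(\varphi,F)\}
\]
contains all well-orders. This set is analytic, so it also contains an
order $<_L$ which is not a well-order. Fix this order, and fix dense
open sets $D_i\su\Omega$ such that $G(L,\varphi,F)\in\J$ for all
$(\varphi,F)\in\bigcap_iD_i$. Let $W$ be the range of an infinite
strictly $<_L$-decreasing sequence.

The set of pairs $(A,B)$ with $T(A,B)\in\J$ is analytic. Assume that it
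is not comeager. By the Baire property there are a nonempty basic open
set $O\su2^\om\times2^\om$ and dense open sets $E_i\su2^\om\times2^\om$
such that $T(A,B)\notin\J$ for all $(A,B)\in O\cap\bigcap_iE_i$.

An \emph{approximation of length $l$} specifies $\varphi(n)$, $F_n$ and
the membership of $n$ in $A$ and in $B$, for all $n<l$, so that
\begin{enumerate}
\item[(a)] $A\cap l$ is descending and $\varphi[A\cap l]\su W$;
\item[(b)] $F_n=A\cap n$ for every $n\in B\cap l$.
\end{enumerate}
An approximation can be lengthened in two ways. First, the
$(\varphi,F)$-part may be continued in any prescribed manner, if no new
elements are put into $A$ or $B$. Second, the $(A,B)$-part may be
continued in any prescribed manner. For this, give the new elements of
$A$ successively $<_L$-smaller values in $W$, which has no least
element. Give the other new integers arbitrary values, and put
$F_n=A\cap n$ for all new $n$.

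Starting from the empty approximation, use the second way to enter $O$.
Then alternate the two ways to enter $D_0,E_0,D_1,E_1,\dots$, increasing
the length each time. In the limit we obtain
$(\varphi,F)\in\bigcap_iD_i$ and $(A,B)\in O\cap\bigcap_iE_i$. By (a)
and (b),
\[
T(A,B)\su G(L,\varphi,F)\in\J .
\]
This contradicts $T(A,B)\notin\J$.
\end{proof}

\begin{theorem}\label{main}
Let $\I$ be an analytic ideal on $X$, let $Y\su X$ be positive, and let
$h:X\to M\times N$, where $M$ and $N$ are countable. Then $h[C]$ is thin
for some positive $C\su Y$.
\end{theorem}

\begin{proof}
We may take $M=N=\om$. The family
\[
\J=\{G\su\om\times\om:\ Y\cap h^{-1}[G]\in\I\}
\]
is analytic, is closed under subsets and finite unions, and omits
$\om\times\om$. If the theorem fails, then $\J$ contains every thin set
and Lemma~\ref{rect} applies. Complementation is a homeomorphism of
$2^\om$, so there is a pair $(A,B)$ for which all of
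\[
T(A,B),\quad T(\om\sm A,B),\quad T(A,\om\sm B),\quad
T(\om\sm A,\om\sm B)
\]
are in $\J$. The set $\{(m,n):m\ge n\}$ is thin, because each $m$ is
paired in it with only finitely many $n$. These five members of $\J$
cover $\om\times\om$, a contradiction.
\end{proof}

\begin{theorem}\label{hindman}
Let $\I$ be an analytic ideal on $\om$ and let $Y$ be positive.
\begin{enumerate}
\item[(1)] For every $f:\om\to\om$ there is a positive $C\su Y$ such
that $f[C]$ contains no set $\Delta(B)$ with $B$ infinite. In particular
$f[C]$ is not IP.
\item[(2)] For every $f:\om\to[\om]^2$ there is a positive $C\su Y$ such
that the graph $f[C]$ has no infinite clique.
\end{enumerate}
Consequently no analytic ideal contains $\I_{IP}$.
\end{theorem}

\begin{proof}
For (1), Theorem~\ref{main} gives a positive $C\su Y$ with $h_2[f[C]]$
thin. Suppose $\Delta(B)\su f[C]$. As $\Z_2$ is compact, we may shrink
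$B$ so that it converges in $\Z_2$. The form $(-1,1)$ has sum $0$, so
Lemma~\ref{forms} gives a contradiction.

For (2), identify the edge $\{m,n\}$, where $m<n$, with $(m,n)$. A
clique on $b_0<b_1<\cdots$ contains the staircase
$\{(b_i,b_{j+1}):i\le j\}$, so Theorem~\ref{main} applies directly. The
last assertion is (1) for the identity map.
\end{proof}

\begin{corollary}
Let $\mathcal F$ be a nonempty family of IP sets which is closed under
supersets, and such that $A\cup B\in\mathcal F$ implies $A\in\mathcal F$
or $B\in\mathcal F$. Then $\mathcal F$ is not coanalytic. In particular,
the union of a nonempty set of nonprincipal idempotent ultrafilters on
$\om$ is never Borel, and the family of central sets is not Borel.
\end{corollary}

\begin{proof}
The complement of $\mathcal F$ is an ideal containing $\I_{IP}$. Members
of nonprincipal idempotents are IP, and the central sets are the members
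of minimal idempotents \cite{HS}.
\end{proof}

\section{The linear patterns}

Let $\mathcal A$ be a nonempty set of forms. An
\emph{$\mathcal A$-pattern} is a set $\bigcup_{a\in\mathcal A}a(B)$,
where $B\su\om$ is infinite.

A set $A\su\om$ is \emph{piecewise syndetic} if for some $g$ there are
arbitrarily long intervals in which every block of $g$ consecutive
integers meets $A$. The sets which are not piecewise syndetic form an
ideal \cite{HS}, and the definition shows that it is Borel. Part (2)
below uses an ultrafilter argument of a standard kind. It is included to
show that part (1) is sharp.

\begin{theorem}\label{patterns}
\begin{enumerate}
\item[(1)] If $\mathcal A$ contains a form with sum $0$, or two forms
with different sums, then there is no analytic density version for
$\mathcal A$-patterns.
\item[(2)] If $s(a)\ne0$, then there is a Borel density version for
$\{a\}$-patterns.
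\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\I$ be an analytic ideal on $\om$. Suppose first that
$a\in\mathcal A$ has sum $0$. Then $a$ has length at least $2$. Take a
positive $C$ with $h_2[C]$ thin. By Lemma~\ref{forms} and the
compactness of $\Z_2$, the set $C$ contains no $a(B)$.

Otherwise there are $a,a'\in\mathcal A$ whose sums $s,s'$ are nonzero
and distinct. Fix a prime $r>|s|+|s'|$. For nonzero $x\in\Z_r$ let
$\lambda(x)$ be the residue of $x/r^{\nu_r(x)}$ modulo $r$; this is
Rado's coloring. The function $\lambda$ is locally constant, and
$\lambda(sx)\ne\lambda(s'x)$ for all $x\ne0$. Some color class in
$\om\sm\{0\}$ is positive. By Theorem~\ref{main} it has a positive
subset $C$ with $h_r[C]$ thin.

Suppose $a(B)\cup a'(B)\su C$. We may assume that $B$ converges in
$\Z_r$ to some $c$. If $c\ne0$, then $C$ has points arbitrarily close to
$sc$ and to $s'c$, and so is not monochromatic. Hence $c=0$. By
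Lemma~\ref{forms} both forms then have length $1$. But now $C$ contains
$sb$ and $s'b$ for $b\in B$, and these have different colors. So $C$
contains no $\mathcal A$-pattern.

(2) Let $a=(a_1,\dots,a_k)$, $s=s(a)$ and $d=|s|a_k$. The sets whose
intersection with $d\om$ is not piecewise syndetic form a Borel ideal.
So it suffices to find some $a(B)$ in a given piecewise syndetic set
$A\su d\om$.

Choose $g$ and $x_0<x_1<\cdots$ in $A$ such that every block of $g$
consecutive integers in $[x_j-j,x_j+j]$ meets $A$. Let $p$ be a
nonprincipal ultrafilter containing $\{x_j/a_k:j<\om\}$. For each
$n\in\Z$ we have $\forall^py\ \exists e<g\ (e+n+a_ky\in A)$. Ultrafilter
quantifiers commute with finite disjunctions, so there is a single
$e<g$ with
\[
\forall^py_1\cdots\forall^py_k\quad e+a_1y_1+\dots+a_ky_k\in A .
\]
The elements of $A$ and the numbers $x_j/a_k$ are multiples of $s$,
hence so is $e$. The translate $q$ of $p$ by $e/s$ is a nonprincipal
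ultrafilter concentrating on $\om$, and
\[
\forall^qy_1\cdots\forall^qy_k\quad a_1y_1+\dots+a_ky_k\in A .
\]
Call $(y_1,\dots,y_l)$, where $l\le k$, good if it satisfies this
formula with the first $l$ quantifiers removed. The empty tuple is good,
and a good tuple of length less than $k$ stays good when extended by any
element of some member of $q$. We can therefore choose $b_0<b_1<\cdots$
so that all increasing tuples of length at most $k$ from
$B=\{b_n:n<\om\}$ are good. Then $a(B)\su A$.
\end{proof}

\begin{corollary}
For a single form $a$, the $\{a\}$-patterns have an analytic density
version if and only if $s(a)\ne0$. For a nonempty set $S$ of positive
integers, the patterns $\{\sum F:F\su B,\ |F|\in S\}$ with $B$ infinite
have an analytic density version if and only if $|S|=1$.
\end{corollary}

\begin{proof}
For the second statement use the forms $(1,\dots,1)$ with lengths in
$S$.
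\end{proof}

\section{The groups}

A subset of a group $G$ is \emph{IP} if, for some one-to-one sequence
$(g_n)$, it contains all products $g_{n_1}\cdots g_{n_k}$ with
$n_1<\dots<n_k$. Such a set belongs to a nonprincipal idempotent
ultrafilter $p$. Indeed, the nonprincipal ultrafilters which contain the
set of products from every tail of $(g_n)$ form a nonempty compact
subsemigroup of $\beta G$ \cite[Chapters 4 and 5]{HS}. Idempotence means
that $A\in p$ if and only if $\forall^px\,\forall^py\ (xy\in A)$.

A group is \emph{minimally almost periodic} if all its
finite-dimensional unitary representations are trivial. The group of
finitely supported even permutations of $\om$ is an amenable example.
Solvable groups and residually finite groups have no nontrivial subgroup
of this kind.

\begin{lemma}\label{decode}
Let $G$ be a countably infinite group with no nontrivial minimally
almost periodic subgroup. There are a countable set $M$ and a map
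$h:G\to M\times\om$ such that no IP set has a thin image.
\end{lemma}

\begin{proof}
Put $G_0=G$ and take intersections at limit ordinals. As long as
$G_\alpha$ is nontrivial, choose a nontrivial finite-dimensional unitary
representation $\pi_\alpha$ of $G_\alpha$ and let $G_{\alpha+1}$ be its
kernel. The trivial group is reached at a countable ordinal. For
$x\ne1$ let $\alpha(x)$ be the ordinal with
$x\in G_{\alpha(x)}\sm G_{\alpha(x)+1}$. Let $\|x\|>0$ be the operator
norm of $\pi_{\alpha(x)}(x)-I$, and put
\[
\varphi(x)=(\alpha(x),\lfloor\log_2\|x\|\rfloor).
\]
Give $\varphi(1)$ a new value, and let $M$ be the range of $\varphi$.

Choose finite symmetric sets $F_0\su F_1\su\cdots$ with union $G$ and
$F_nF_n\su F_{n+1}$. Let $\psi(x)$ be the least $n$ with $x\in F_n$.
Then $\psi$ is finite-to-one. Moreover $|\psi(xy)-\psi(y)|\le1$ whenever
$\psi(y)\ge\psi(x)+2$; for the lower bound write $y=x^{-1}(xy)$. Put
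$h=(\varphi,\psi)$.

Let $A$ be IP and let $p$ be a nonprincipal idempotent containing $A$.
There is $\delta\in\{-1,0,1\}$ with
$\forall^px\,\forall^py\ (\psi(xy)=\psi(y)+\delta)$. We claim that there
is also a function $u$, with no fiber in $p$, such that
\[
\forall^px\,\forall^py\quad\varphi(xy)=u(x).
\]
Let $\beta>0$ be least with $G_\beta\notin p$.

Suppose that $\beta$ is a limit. For $x\notin G_\beta$ we have
$G_{\alpha(x)+1}\in p$, and $\varphi(xy)=\varphi(x)$ for all $y$ in this
subgroup. None of the sets $G_\gamma\sm G_{\gamma+1}$ is in $p$, so
$u=\varphi$ will do.

Suppose that $\beta=\alpha+1$. The $p$-limit of $\pi_\alpha$ is an
idempotent unitary matrix, hence is $I$. So $\|x\|$ tends to $0$ along
$p$. If $x,y\in G_\alpha\sm G_{\alpha+1}$ and $\|y\|<\|x\|/2$, then
$\alpha(xy)=\alpha$ and $\|x\|/2<\|xy\|<2\|x\|$. For a fixed $x$ this
leaves at most three values for $\varphi(xy)$. Let $u(x)$ be the one
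taken on a member of $p$. Its second coordinate tends to $-\infty$ along
$p$, which proves the claim.

Since $p$ is idempotent, we now have
\[
\forall^px\,\forall^py\quad(u(x),\psi(y)+\delta)\in h[A].
\]
Choose points $x_i$ with distinct values $u(x_i)$, each satisfying the
formula that follows $\forall^px$. Then choose points $y_j$ with
distinct values $\psi(y_j)$ such that
$(u(x_i),\psi(y_j)+\delta)\in h[A]$ for all $i\le j$. These pairs form a
staircase.
\end{proof}

\begin{theorem}\label{groups}
For a countably infinite amenable group $G$ the following are
equivalent.
\begin{enumerate}
\item[(1)] There is a Borel ideal on $G$ all of whose positive sets are
IP.
\item[(2)] There is an analytic ideal on $G$ all of whose positive sets
are IP.
\item[(3)] $G$ has a nontrivial minimally almost periodic subgroup.
\end{enumerate}
The implication from (2) to (3) holds without amenability.
\end{theorem}

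\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{decode} and
Theorem~\ref{main}. The implication from (3) to (1) is the theorem of
Bergelson and Furstenberg \cite{BF}, applied to the subgroup. We include
the argument.

Let $H\le G$ be nontrivial and minimally almost periodic. Then $H$ is
infinite and amenable. Fix a left F{\o}lner sequence $(\Phi_n)$ in $H$.
The sets $A\su G$ with $|A\cap\Phi_n|/|\Phi_n|\to0$ form a Borel ideal
$\I$.

Let $A\su H$ be positive. A limit of these densities along a suitable
nonprincipal ultrafilter is a left invariant mean $m$ on $H$ which
vanishes on $\I$ and has $m(A)=\varepsilon>0$. Left translation gives a
unitary representation $U$ of $H$ on the Hilbert space obtained from
$\ell^\infty(H)$ and $m$. Write $1_A=f_0+f_1$, where $f_0$ is invariant
and $f_1$ lies in the orthogonal complement $\mathcal K$ of the
invariant vectors. Then $\|f_0\|\ge\varepsilon$ and
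\[
m(A\cap g^{-1}A)=\|f_0\|^2+\langle U_gf_1,f_1\rangle .
\]
By the hypothesis on $H$, the space $\mathcal K$ has no nonzero
finite-dimensional invariant subspace. So no nonzero Hilbert--Schmidt
operator on $\mathcal K$ commutes with $U$. By the mean ergodic theorem
for $U\otimes\overline U$, the averages of
$|\langle U_gf_1,f_1\rangle|^2$ over $\Phi_n$ tend to $0$. Hence
$A\cap g^{-1}A$ is positive for all $g\in H$ outside a member of $\I$,
and in particular for infinitely many $g\in A$.

Now start from a positive $A_0\su H$ and choose distinct $g_n\in A_n$ so
that each $A_{n+1}=A_n\cap g_n^{-1}A_n$ is positive. Induction on $k$
shows that $g_{n_1}\cdots g_{n_k}\in A_{n_1}\su A_0$ whenever
$n_1<\dots<n_k$.
\end{proof}

\section{The ultrafilter}

Following Baumgartner \cite{Ba}, a nonprincipal ultrafilter $\mathcal U$
on $\om$ is an \emph{$\I$-ultrafilter} if every $f:\om\to\om$ maps some
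member of $\mathcal U$ into $\I$. The $\I_{IP}$-ultrafilters are the
\emph{Hindman ultrafilters}, and the $\I_{AP}$-ultrafilters are the
\emph{van der Waerden ultrafilters}. Theorem~\ref{hindman} separates the
first class from the second, and from all other classes given by
analytic ideals at the same time.

\begin{theorem}
Assume CH. There is a Hindman ultrafilter which is not an
$\I$-ultrafilter for any analytic ideal $\I$ on $\om$.
\end{theorem}

\begin{proof}
List all functions $f:\om\to\om$ and all analytic ideals on $\om$ in one
sequence of length $\om_1$. We build an increasing sequence of analytic
ideals $\J_\alpha$, $\alpha<\om_1$. It starts with the finite sets, and
we take unions at limit stages.

If the $\alpha$-th item is a function $f$, use Theorem~\ref{hindman} to
find $C\notin\J_\alpha$ with $f[C]\in\I_{IP}$, and put
$\J_{\alpha+1}=\{A:A\cap C\in\J_\alpha\}$.

Suppose that the $\alpha$-th item is an ideal $\I$. Since $\J_\alpha$
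has the Baire property, the theorem of Jalali-Naini and Talagrand
\cite[Theorem 4.1.2]{BJ} gives a partition of $\om$ into finite
intervals such that no member of $\J_\alpha$ contains infinitely many of
them. Let $f_\I$ send the $n$-th interval to $n$. Let $\J_{\alpha+1}$
consist of all subsets of the sets $J\cup f_\I^{-1}[A]$, where
$J\in\J_\alpha$ and $A\in\I$. This family is analytic. It omits $\om$,
because every $A\in\I$ is co-infinite.

Let $\mathcal U$ be an ultrafilter disjoint from
$\bigcup_\alpha\J_\alpha$. It contains each of the chosen sets $C$, so
it is Hindman. If $\I$ is analytic and $f_\I[V]\in\I$, then $V$ belongs
to some $\J_\alpha$, so $V\notin\mathcal U$. Thus $\mathcal U$ is not an
$\I$-ultrafilter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem{Ba} J. E. Baumgartner, Ultrafilters on $\omega$,
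\emph{J. Symbolic Logic} 60 (1995).

\bibitem{BF} V. Bergelson and H. Furstenberg, WM groups and Ramsey
theory, \emph{Topology Appl.} 156 (2009).

\bibitem{Bl} A. Blass, Ultrafilters related to Hindman's finite-unions
theorem and its extensions, in \emph{Logic and Combinatorics},
Contemp. Math. 65, 1987.

\bibitem{BGHR} J. Brendle, O. Guzm\'an, M. Hru\v{s}\'ak and D. Raghavan,
Combinatorial properties of MAD families, arXiv:2206.14936.

\bibitem{FKK1} R. Filip\'ow, K. Kowitz and A. Kwela, A unified approach
to Hindman, Ramsey and van der Waerden spaces, arXiv:2307.06907.

\bibitem{FKK2} R. Filip\'ow, K. Kowitz and A. Kwela, Kat\v{e}tov order
between Hindman, Ramsey, van der Waerden and summable ideals,
arXiv:2307.06881.

\bibitem{H} N. Hindman, Finite sums from sequences within cells of a
partition of $N$, \emph{J. Combin. Theory Ser. A} 17 (1974).

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the
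Stone--\v{C}ech Compactification}, second edition, de Gruyter, 2012.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{KS} M. Kojman and S. Shelah, van der Waerden spaces and Hindman
spaces are not the same, \emph{Proc. Amer. Math. Soc.} 131 (2003);
arXiv:math/0112265.

\bibitem{KMRR} B. Kra, J. Moreira, F. K. Richter and D. Robertson,
A proof of Erd\H{o}s's $B+B+t$ conjecture,
\emph{Commun. Amer. Math. Soc.} 4 (2024).

\bibitem{LR} M. Laczkovich and I. Rec{\l}aw, Ideal limits of sequences
of continuous functions, \emph{Fund. Math.} 203 (2009).

\bibitem{St} J. R. Steel, Forcing with tagged trees,
\emph{Ann. Math. Logic} 15 (1978).

\end{thebibliography}

\end{document}
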